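\documentclass[preprintnumbers,amsmath,amssymb,floatfix]{revtex4}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{Stable macroscopic wormholes in noncommutative geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
This paper shows that the zero-tidal-force wormholes of noncommutative geometry can be made stable to linearized perturbations of every multipole order and parity, at any macroscopic size and with no change in the metric. The source is an elastic solid that obeys the dominant energy condition, together with a nonpropagating field of cuscuton type that accounts for the violation of the weak energy condition. The perturbations have a conserved, positive-definite energy that bounds every component of the metric. The same construction stabilizes any static spacetime of bounded geometry, and hence any smooth Morris-Thorne wormhole with the usual asymptotic behavior. The densities of the two constituents can fall off as $r^{-2}$, and for the noncommutative wormholes no faster power is possible in this model without negative-energy perturbations.
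\end{abstract}

\maketitle
\noindent
\text{PACS numbers: 04.20.Jb, 04.20.Gz, 04.25.Nx, 11.10.Nx}

\section{Introduction}\noindent
Spacetime coordinates on a $D$-brane need not commute \cite{eW96,SW99}. A common way to model this effect in general relativity is to spread a point mass $M$ over a region of size $\sqrt{\theta}$, which gives the energy density \cite{NSS06}
\begin{equation}\label{E:rho}
  \rho(r)=\frac{M}{(4\pi\theta)^{3/2}}e^{-r^2/4\theta}.
\end{equation}
Garattini and Lobo \cite{GL09} and Rahaman et al.\ \cite{RIKR} used this density to construct wormholes of the Morris-Thorne form \cite{MT88}
\begin{equation}\label{E:line}
  ds^2=-e^{2\Phi(r)}dt^2+\frac{dr^2}{1-b(r)/r}+r^2d\Omega^2 .
\end{equation}
The \emph{redshift function} $\Phi$ has to be finite, and the \emph{shape function} $b$ has to satisfy $b(r_0)=r_0$ and $b'(r_0)<1$ at the \emph{throat} $r=r_0$, with $b<r$ outside. These conditions force a violation of the null energy condition and hence of the \emph{weak energy condition}.

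Kuhfittig \cite{pK13} pointed out that the solutions with $\Phi'\equiv0$ can be macroscopic, and he ascribed the violation to the background rather than to matter. He also proposed that any Morris-Thorne wormhole can be made stable to radial perturbations by reshaping it and joining it to a Schwarzschild exterior. Later studies have addressed the size of the throat and its tension \cite{pK14,pK23}, and Batic et al.\ \cite{BDS26} have confined the violation to a thin layer. A stress-energy tensor does not determine stability, however. For that one needs equations of motion for the source.

Such equations have been studied for other wormholes. Those supported by a massless phantom scalar are unstable \cite{GGS09}. Bronnikov et al.\ \cite{BLNS13} found a model with a negative-density fluid that is stable to spherical and axial perturbations, leaving the polar ones open. Bronnikov and Ibadov \cite{BI26} recently found spherical mode stability for wormholes with a trapped ghost. Beyond-Horndeski theories evade the no-go theorems for ghost-free wormholes \cite{FHPST19}, but Mironov and Volkova \cite{MV24} note that the models they review do not meet their full set of stability conditions. Closest in spirit to this paper is the work of Nojiri and Nashed \cite{NN23}, continued in reference \cite{NOF24}. They adapt a two-scalar action to a given spherically symmetric metric, freeze the resulting ghost with a Lagrange-multiplier constraint, and report that no unstable mode appears. Alencar et al.\ \cite{aA25,aA26} have used a cuscuton as a source for time-dependent wormholes.

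Here we prove Kuhfittig's proposal in a much stronger form. The metric is left as it is, and neither the wormhole nor its perturbations need have any spatial symmetry. The matter that propagates obeys the dominant energy condition, and the energy of the full coupled system of perturbations is positive definite. We know of no earlier result with these properties. The ingredients are relativistic elasticity \cite{CQ72,BS03} and the cuscuton \cite{ACG07}, taken with the sign that produces a stable cosmological bounce \cite{BKRG18}.

\section{The solutions}\label{S:solutions}\noindent
For $\Phi\equiv0$ and $G=c=1$, the Einstein field equations are
\begin{equation}
 \rho=\frac{b'}{8\pi r^2},\qquad p_r=-\frac{b}{8\pi r^3},\qquad
 p_t=\frac{b-rb'}{16\pi r^3}.
\end{equation}
Equation (\ref{E:rho}) then gives the shape function of references \cite{RIKR,pK13}, which we write in terms of the throat radius:
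\begin{equation}\label{E:shape}
 b(r)=r_0+\frac{M}{\sqrt{\pi}}\int_{r_0/\sqrt\theta}^{r/\sqrt\theta}
 y^2e^{-y^2/4}\,dy,\qquad r_0\ge\max\{M,\,5\sqrt{\theta}\}.
\end{equation}
This range contains all sufficiently large throats, as well as the example $M=0.05$, $\theta=0.001$, $r_0=0.18462$ of reference \cite{pK13}. With $y=r/\sqrt\theta\ge5$ and $M\le r$, we have
\begin{equation}\label{E:bprime}
 0<b'(r)\le \pi^{-1/2}y^3e^{-y^2/4}<\tfrac17 ,
\end{equation}
so the flare-out condition holds. Also, $rb'$ decreases while $b$ increases, whence $\rho+p_r<0$ for all $r\ge r_0$. In terms of the proper distance $x\in\mathbb{R}$, the spatial metric is $dx^2+r(x)^2d\Omega^2$, where
\begin{equation}\label{E:proper}
 r_x^2=1-\frac br,\qquad r_{xx}=\frac{b-rb'}{2r^2}.
\end{equation}

The stability proof uses only some rough bounds on the geometry, so we consider a general static metric
\begin{equation}\label{E:static}
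 ds^2=-N^2dt^2+\gamma
\end{equation}
with $(\Sigma,\gamma)$ a complete Riemannian 3-manifold. From now on $\nabla$, $\Delta$, $\Ric$, $R$, traces, and contractions (written with a dot) refer to $\gamma$. We call the metric \emph{admissible} if $N$ lies between two positive constants and there is a smooth function $\lambda$, with positive infimum, such that
\begin{equation}\label{E:admissible}
 \lambda^{j-1}|\nabla^j\lambda|\le c_j,\quad
 \lambda^{j}|\nabla^jN|\le c_jN\quad(j\ge1),\qquad
 \lambda^{j+2}|\nabla^j\Ric|\le c_j\quad(j\ge0)
\end{equation}
for some constants $c_j$. Thus $\lambda$ is a local length scale. After multiplying $\lambda$ by a small constant, we may and do assume that $c_j=1$ for $j\le3$.

Every smooth, asymptotically flat Morris-Thorne wormhole whose fall-off conditions can be differentiated is admissible. One can take $\lambda$ to be constant or proportional to $r$.

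For the wormholes (\ref{E:shape}) the bounds are uniform. The eigenvalues of $\Ric$ are $(rb'-b)/r^3$ and, twice, $(rb'+b)/2r^3$. For $j\ge1$, the quantity $r^{j-1}b^{(j)}$ equals $M/r$ times a polynomial in $y$ times $e^{-y^2/4}$, so it has a bound depending only on $j$. By equation (\ref{E:proper}) and induction, so does $r^{j-1}\partial_x^jr$. We can therefore take $\lambda=\kappa r$ with a number $\kappa$ that is independent of $M$, $\theta$, and $r_0$.

\section{Violation of the weak energy condition}\label{S:violation}\noindent
By inequality (\ref{E:bprime}), the ratio $\rho/|p_r|=b'(r_0)$ at the throat is exponentially small when $r_0\gg\sqrt\theta$. A macroscopic throat is therefore held open by the tension, and we need to say what carries it.

It is convenient to multiply all densities and stresses by $16\pi$. The metric (\ref{E:static}) then requires the energy density $R$ and the stress tensor
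\begin{equation}\label{E:P}
 P=2\Ric-R\gamma-\frac2N\left(\nabla^2N-\gamma\,\Delta N\right),
 \qquad \dv(NP)=-R\,\nabla N .
\end{equation}
For the wormholes (\ref{E:shape}), $R=16\pi\rho$ and $P=16\pi\,\mathrm{diag}(p_r,p_t,p_t)$. Given a large number $A$, define
\begin{equation}\label{E:sigma}
 \sigma=\frac{A}{\lambda^2},\qquad \mu=N\sigma,\qquad w=(R+\sigma)\gamma+P .
\end{equation}
Below, the letter $c$ and the constants implied by $O(\cdot)$ are absolute. They do not depend on $A$ or on the spacetime. In particular,
\begin{equation}\label{E:wbounds}
 w=\sigma\gamma+O(\lambda^{-2}),\qquad \nabla w=O(A\lambda^{-3}),\qquad
 |\nabla\ln\mu|\le3/\lambda .
\end{equation}

The source consists of a scalar field $\chi$ with timelike gradient and a solid. The solid is described by a map $\phi$ from spacetime to $\Sigma$ that labels its particles. Its strain and particle density are
\[
 e_{IJ}=(B^{-1})_{IJ}-\gamma_{IJ},\qquad n=\sqrt{\det(B^{IK}\gamma_{KJ})},
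 \qquad\text{where } B^{IJ}=g^{\mu\nu}\partial_\mu\phi^I\partial_\nu\phi^J .
\]
The action is
\begin{equation}\label{E:action}
 S=\frac1{16\pi}\int d^4x\sqrt{-g}\left[{}^{(4)}\!R
 +\sigma\left(1-N\sqrt{-g^{\mu\nu}\partial_\mu\chi\,\partial_\nu\chi}\right)-nU\right],
\end{equation}
\begin{equation}\label{E:U}
 U=R+\sigma-\tfrac12P\cdot e+\tfrac1{16}\sigma|e|^2 .
\end{equation}
Here $\gamma$, $N$, $R$, $P$, and $\sigma$ are fixed functions of $\phi$ that describe the material. The action is generally covariant, and the source enters with first derivatives only. Equation (\ref{E:U}) is Hooke's law with a prestress. If $N=1$ and $\lambda$ is constant, the middle term in the action is an ordinary cuscuton plus a negative cosmological constant.

We use $t=\chi$ and $\phi$ as coordinates. The equations for $\chi$ and $\phi$ then follow from the Einstein equations by the Bianchi identity. Let $\tilde N$, $Z$, $\tilde\gamma$, and $K$ be the lapse, shift, spatial metric, and extrinsic curvature. Since $B^{ij}=\tilde\gamma^{ij}-Z^iZ^j/\tilde N^2$, the Lagrangian is $1/16\pi$ times
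\begin{equation}\label{E:ADM}
 L=\int\left[\tilde N\left(\tilde R+|K|^2-(\tr K)^2\right)+\sigma(\tilde N-N)\right]d\tilde V
 -\int\sqrt{\tilde N^2-|Z|^2}\;U\,dV,
\end{equation}
with $e=\tilde\gamma-\gamma+Z\otimes Z/(\tilde N^2-|Z|^2)$ and with $K$ and $Z$ contracted using $\tilde\gamma$. We omit $dV$ from now on and write
\begin{equation}
 \tilde\gamma=\gamma+h,\qquad \tilde N=N(1+\alpha),\qquad Z=N\beta .
\end{equation}
The linearized scalar curvature is $\delta R(h)=\dv\dv h-\Delta\tr h-\Ric\cdot h$. The functional $F(\tilde\gamma)=\int N\tilde R\,d\tilde V$ therefore has the first variation
\begin{equation}\label{E:dF}
 dF(h)=\int N\left[\delta R(h)+\tfrac12R\tr h\right]=-\tfrac12\int NP\cdot h .
\end{equation}
The terms of first order in $L$ are
\[
 dF(h)+\int N\left[\alpha R+\alpha\sigma-\alpha(R+\sigma)+\tfrac12P\cdot h\right]=0 .
\]
So the metric (\ref{E:static}) is an exact solution.

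On this solution the field $\chi$ has energy density $-\sigma$ and no stress, while the solid has energy density $R+\sigma$ and stress $P$. For the wormholes (\ref{E:shape}), the total is exactly the Gaussian (\ref{E:rho}). Since $R$ and $P$ are $O(\lambda^{-2})$, the solid obeys the dominant and strong energy conditions for large $A$.

Its sound speeds are also physical. In a local inertial frame, a short-wavelength displacement $u$ has the Lagrangian density
\[
 \tfrac12w(\dot u,\dot u)+\tfrac12P^{ij}\partial_iu\cdot\partial_ju
 -\tfrac1{16}\sigma|\partial_iu_j+\partial_ju_i|^2 .
\]
A wave with unit normal $q$ and speed $v_s$ thus satisfies $v_s^2\,wu=[\frac14\sigma(1+q\otimes q)-P(q,q)]u$. The three values of $v_s^2$ are $\frac14$, $\frac14$, and $\frac12$, up to $O(1/A)$.

The violation of the energy conditions is due entirely to $\chi$, which will be seen to add no degree of freedom.

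\section{Stability}\label{S:stability}\noindent
The gauge has been fixed completely, so $h$, $\alpha$, and $\beta$ are physical quantities. We measure them with the inner product
\[
 \langle u,v\rangle=\int\frac{N}{\lambda^2}\,u\cdot v,\qquad \|u\|^2=\langle u,u\rangle .
\]
A smooth tensor $u$ is called \emph{regular} if $\|\lambda^j\nabla^ju\|<\infty$ for all $j\ge0$, and \emph{localized} if $\lambda u$ is regular. For $\lambda=\kappa r$, regular tensors may fall off as $1/r$. A solution is regular if $h$, $\alpha$, $\beta$, and $\lambda K$ are regular and continuously differentiable in $t$ in these norms. The metric $\gamma/\lambda^2$ is complete, with bounded curvature and curvature derivatives. Regular tensors can therefore be approximated by compactly supported ones, and the integrations by parts below produce no boundary terms.

\medskip\noindent
\textbf{Theorem.} \emph{There are absolute constants $A_0$ and $c$ such that the following statements hold for every admissible metric and every $A\ge A_0$.}

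\emph{(i) The metric solves the field equations of the action (\ref{E:action}). The solid obeys the dominant and strong energy conditions and has subluminal sound speeds.}

\emph{(ii) Every regular solution of the linearized field equations has a conserved energy $E$, given by equation (\ref{E:energy}), and satisfies at all times}
\begin{equation}\label{E:main}
 A\left(\|h\|^2+\|\alpha\|^2+\|\beta\|^2\right)+\|\lambda K\|^2+\|\lambda\nabla\alpha\|^2\le cE .
\end{equation}

\emph{(iii) Localized initial data $(h,K)$ that satisfy the constraints (\ref{E:ham}), (\ref{E:mom}), and (\ref{E:slice}) generate a solution for all $t$, in the sense of distributions, which obeys the same bound.}

\emph{In particular, there is a number $a_0$, independent of $M$, $\theta$, and $r_0$, such that all the wormholes (\ref{E:shape}) are stable in this sense when $\sigma=a/r^2$ and $a\ge a_0$.}

\medskip
Part (i) was shown in Section \ref{S:violation}, and the last statement follows by taking $a_0=A_0/\kappa^2$. We now prove (ii) and (iii), increasing $A_0$ as needed.

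\subsection{The linearized equations}\noindent
Let $H$ be the Hessian of $F$ at $\gamma$, and define
\begin{equation}
 W(h)=-\tfrac12H(h,h)+\tfrac{1}{16}A\|h\|^2,\qquad
 \CC h=\delta R(h)+\tfrac12w\cdot h .
\end{equation}
We write $W(h,v)$ for the associated bilinear form and define the tensor $W'(h)$ by $\int W'(h)\cdot v=2W(h,v)$. The adjoint of $\CC$ is
\[
 \CC^*f=\nabla^2f-\gamma\,\Delta f-f\,\Ric+\tfrac12fw .
\]
To second order, $e=h+\beta\otimes\beta$ and $\sqrt{\tilde N^2-|Z|^2}=N(1+\alpha-\frac12|\beta|^2)$. The quadratic part of equation (\ref{E:ADM}) is therefore
\begin{equation}
 L_2=\int N\left[|K|^2-(\tr K)^2+\tfrac12w(\beta,\beta)+\alpha\,\CC h\right]-W(h),
\end{equation}
where
\begin{equation}\label{E:hdot}
 \dot h=2NK+\Lie_{N\beta}\gamma .
\end{equation}
Put $\Pi=K-\gamma\tr K$. Varying $\alpha$, $\beta$, and $h$ gives, respectively,
\begin{align}
 \CC h&=0,\label{E:ham}\\
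 2\dv\Pi+w\beta&=0,\label{E:mom}\\
 \dot\Pi&=\CC^*(N\alpha)-W'(h).\label{E:evol}
\end{align}
The tensor $\Pi$ determines $K=\Pi-\frac12\gamma\tr\Pi$ and $\beta=-2w^{-1}\dv\Pi$. So equation (\ref{E:hdot}) can be written $\dot h=D\Pi$. The operator $D$ is symmetric, because
\[
 \int\Pi_1\cdot D\Pi_2=\int N\left[2\,\Pi_1\cdot K_2+w(\beta_1,\beta_2)\right]\equiv2T(\Pi_1,\Pi_2).
\]
The energy is
\begin{equation}\label{E:energy}
 E=T(\Pi)+W(h),\qquad
 T(\Pi)=\int N\left[|K|^2-(\tr K)^2+\tfrac12w(\beta,\beta)\right].
\end{equation}
It is conserved, since
\[
 \dot T=\int\dot\Pi\cdot\dot h=\int N\alpha\,\CC\dot h-\int W'(h)\cdot\dot h=-\dot W .
\]

\subsection{The kinetic energy}\noindent
The negative term in $T$ is controlled by a further constraint, $\CC\dot h=0$. To evaluate it, we use
\[
 \delta R(2NK)=2\dv\dv(N\Pi)-2N\Ric\cdot K,\qquad
 \delta R(\Lie_{N\beta}\gamma)=N\beta\cdot\nabla R .
\]
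Equation (\ref{E:mom}) gives $2\dv\dv(N\Pi)=2\nabla^2N\cdot\Pi-2w(\nabla N,\beta)-N\dv(w\beta)$. Adding $\frac12w\cdot\dot h=Nw\cdot K+w^{ij}\nabla_i(N\beta_j)$, we find
\[
 \CC D\Pi=2\nabla^2N\cdot\Pi-2N\Ric\cdot K+Nw\cdot K+\beta\cdot\left[N\nabla R-\dv(Nw)\right].
\]
By equations (\ref{E:P}) and (\ref{E:sigma}),
\[
 Nw\cdot K=\mu\tr K+2N\Ric\cdot K-2\nabla^2N\cdot\Pi,\qquad
 \dv(Nw)=N\nabla R+\nabla\mu .
\]
This yields the identity
\begin{equation}\label{E:identity}
 \CC D\Pi=\mu\tr K-\beta\cdot\nabla\mu ,
\end{equation}
and so every solution satisfies
\begin{equation}\label{E:slice}
 \tr K=\beta\cdot\nabla\ln\mu .
\end{equation}
This is the linearized equation of the cuscuton. Together with (\ref{E:wbounds}), it implies
\begin{equation}\label{E:kinetic}
 T\ge\|\lambda K\|^2+\left(\tfrac12A-c\right)\|\beta\|^2
 \ge\|\lambda K\|^2+\tfrac14A\|\beta\|^2 .
\end{equation}

\subsection{The potential energy}\noindent
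The main step is to show that, for regular $h$ with $\CC h=0$,
\begin{equation}\label{E:potential}
 W(h)\ge\tfrac1{64}A\|h\|^2 .
\end{equation}
This does not follow merely from taking $A$ large. The gravitational term $-\frac12H$ is unbounded below, and on the constraint surface its negative part is itself of order $A$. We will show that this part cancels at most about half of the elastic energy.

Two properties of $H$ are needed. First, expanding $F$ to second order and integrating by parts gives the Fierz-Pauli form plus terms of lower order:
\begin{multline}\label{E:FP}
 -\tfrac12H(k,k)=\int N\left[\tfrac14|\nabla k|^2-\tfrac12|\dv k|^2
 +\tfrac12\dv k\cdot\nabla\tr k-\tfrac14|\nabla\tr k|^2\right]\\
 +\int\left(\nabla N*k*\nabla k+N\Ric*k*k\right).
\end{multline}
The stars denote sums of contractions with numerical coefficients.

Second, $F$ is unchanged when a diffeomorphism acts on both $\tilde\gamma$ and $N$. Hence $dF_{\tilde\gamma}(\Lie_\xi\tilde\gamma)+\int\xi(N)\tilde R\,d\tilde V=0$ for every $\tilde\gamma$. Differentiating in a direction $v$ and using equation (\ref{E:dF}), we get
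\[
 H(v,\Lie_\xi\gamma)=\tfrac12\int NP\cdot\Lie_\xi v
 -\int(\xi\cdot\nabla N)\left[\delta R(v)+\tfrac12R\tr v\right].
\]
One integration by parts removes the derivative from $v$ in the first term, so that
\begin{equation}\label{E:gauge}
 |H(v,\Lie_\xi\gamma)|\le c\left(\|\xi/\lambda\|+\|\nabla\xi\|\right)\|v\|
 +c\,\|\xi/\lambda\|\,\|\lambda^2\delta R(v)\| .
\end{equation}

\emph{Step 1: splitting $h$.} We use a weighted variant of the Berger-Ebin decomposition \cite{BE69}. Let $I=\langle\nabla_i\xi_j,\nabla^j\xi^i\rangle$. The weight $\omega=N/\lambda^2$ satisfies $|\nabla\omega|\le3\omega/\lambda$, so two integrations by parts give
\begin{equation}\label{E:Korn}
 \left|I-\|\dv\xi\|^2\right|\le c\,\|\xi/\lambda\|\left(\|\xi/\lambda\|+\|\nabla\xi\|\right),
 \qquad \|\Lie_\xi\gamma\|^2=2\|\nabla\xi\|^2+2I\ge4I .
\end{equation}
In particular, $\|\nabla\xi\|\le c(\|\Lie_\xi\gamma\|+\|\xi/\lambda\|)$.

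Set $m=A^{1/3}$. By the last inequality, the functional $\|h-\Lie_\xi\gamma\|^2+m^2\|\xi/\lambda\|^2$ has a unique minimizer $\xi$. The remainder $k=h-\Lie_\xi\gamma$ satisfies
\begin{equation}\label{E:EL}
 -2\dv(\omega k)=m^2\omega\,\xi/\lambda^2 .
\end{equation}
This is an elliptic system for $\xi$, so $\xi/\lambda$ and $k$ are regular by interior estimates at the scale $\lambda$. Contracting it with $\xi$ and integrating gives
\[
 \|h\|^2=\|k\|^2+\|\Lie_\xi\gamma\|^2+2m^2\|\xi/\lambda\|^2 .
\]
Combining this with (\ref{E:Korn}) and (\ref{E:EL}), we obtain
\begin{equation}\label{E:split}
\begin{gathered}
 \|k\|\le\|h\|,\qquad \|\xi/\lambda\|\le\|h\|/m,\qquad \|\nabla\xi\|\le c\|h\|,\\
 \|\lambda\dv k\|\le cm\|h\|,\qquad \|\dv\xi\|^2\le\left(\tfrac14+c/m\right)\|h\|^2 .
\end{gathered}
\end{equation}

\emph{Step 2: replacing $h$ by $k$.} The constraint $\CC h=0$ says that
\begin{equation}\label{E:dRk}
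 \delta R(h)=-\tfrac12w\cdot h,\qquad \delta R(k)=-\tfrac12w\cdot h-\xi\cdot\nabla R .
\end{equation}
Thus $\|\lambda^2\delta R(h+k)\|\le cA\|h\|$. Since $A/m=m^2$, inequality (\ref{E:gauge}) gives
\begin{equation}\label{E:replace}
 |H(h,h)-H(k,k)|=|H(h+k,\Lie_\xi\gamma)|\le cm^2\|h\|^2 .
\end{equation}

\emph{Step 3: the trace.} Let $\tau=\tr k$ and $X=\|\lambda\nabla k\|$. The second equation in (\ref{E:dRk}) reads
\[
 -\Delta\tau=-\tfrac12\sigma\tr h-\dv\dv k+\Ric\cdot k-\tfrac12(R\gamma+P)\cdot h-\xi\cdot\nabla R .
\]
Multiply by $N\tau$, integrate by parts, and use (\ref{E:split}). The result is
\[
 \|\lambda\nabla\tau\|^2\le-\tfrac12A\langle\tau,\tr h\rangle+cm\|h\|\left(X+\|h\|\right).
\]
Because $\tr h=\tau+2\dv\xi$,
\[
 -\langle\tau,\tr h\rangle=\|\dv\xi\|^2-\|\tau+\dv\xi\|^2\le\left(\tfrac14+c/m\right)\|h\|^2 .
\]
It follows that
\begin{equation}\label{E:trace}
 \|\lambda\nabla\tau\|^2\le\tfrac18A\|h\|^2+cm^2\|h\|^2+cm\|h\|X .
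\end{equation}

\emph{Step 4: the sum.} By (\ref{E:FP}) and (\ref{E:split}),
\[
 -\tfrac12H(k,k)\ge\tfrac14X^2-\tfrac14\|\lambda\nabla\tau\|^2-cm\|h\|X-cm^2\|h\|^2 .
\]
Now insert (\ref{E:replace}) and (\ref{E:trace}), and absorb $cm\|h\|X$ into $\frac18X^2+cm^2\|h\|^2$. We arrive at
\[
 W(h)\ge\tfrac18X^2+\left(\tfrac1{16}A-\tfrac1{32}A-cA^{2/3}\right)\|h\|^2 ,
\]
which proves inequality (\ref{E:potential}) for $A\ge A_0$.

\subsection{The lapse}\noindent
It remains to bound $\alpha$. Applying $\CC D$ to equation (\ref{E:evol}) and using $\CC D\Pi=0$, we get
\begin{equation}\label{E:lapse}
 Q(N\alpha)=\CC DW'(h),\qquad Q=\CC D\CC^* .
\end{equation}
For $\Pi=\CC^*f$, one finds
\[
 \tr K=\Delta f+\tfrac12Rf-\tfrac14f\tr w,\qquad
 \beta=-\nabla f-fw^{-1}(\dv w-\nabla R).
\]
By the identity (\ref{E:identity}), $Q$ is therefore the second-order elliptic operator
\[
 Qf=\dv(\mu\nabla f)-\mu Vf,
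\]
\[
 V=\tfrac14\tr w-\tfrac12R-\nabla\ln\mu\cdot w^{-1}(\dv w-\nabla R)
 =\frac{\frac34A+O(1)}{\lambda^2}.
\]
An integration by parts shows that, for $\nu=0$ and $\nu=-1$,
\begin{equation}\label{E:coercive}
 -\int\frac{\lambda^{2\nu}\alpha}{\mu}\,Q(N\alpha)\ge
 \tfrac12\|\lambda^{\nu+1}\nabla\alpha\|^2+\tfrac12A\|\lambda^\nu\alpha\|^2 .
\end{equation}

To estimate the right side of equation (\ref{E:lapse}), put $\eta=\alpha\,w^{-1}\nabla\ln\mu$. The identity (\ref{E:identity}) gives
\begin{equation}\label{E:source}
 -\int\frac\alpha\mu\,\CC DW'(h)=W(h,\alpha\gamma)+2W(h,\Lie_\eta\gamma).
\end{equation}
We have $A(\|\eta/\lambda\|+\|\nabla\eta\|)\le c(\|\alpha\|+\|\lambda\nabla\alpha\|)$. So by (\ref{E:gauge}) and (\ref{E:dRk}), the last term is at most $c(\|\alpha\|+\|\lambda\nabla\alpha\|)\|h\|$. For the other term, we differentiate
\[
 dF_{\tilde\gamma}(\alpha\tilde\gamma)=\int\left[\tfrac12\alpha N\tilde R
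 +2\tilde\gamma^{ij}\partial_i\alpha\,\partial_jN\right]d\tilde V
\]
in the direction $h$ to obtain
\[
 H(h,\alpha\gamma)=\int\left\{\tfrac12N\alpha\left[P\cdot h+\delta R(h)+\tfrac12R\tr h\right]
 -2h(\nabla\alpha,\nabla N)+\tr h\,\nabla\alpha\cdot\nabla N\right\}.
\]
Using (\ref{E:dRk}) once more, we see that (\ref{E:source}) is at most $c(A\|\alpha\|+\|\lambda\nabla\alpha\|)\|h\|$. Comparison with (\ref{E:coercive}) for $\nu=0$ yields
\begin{equation}\label{E:lapsebound}
 \|\lambda\nabla\alpha\|^2+A\|\alpha\|^2\le cA\|h\|^2 .
\end{equation}
Inequalities (\ref{E:kinetic}), (\ref{E:potential}), and (\ref{E:lapsebound}) prove part (ii).

\subsection{Existence of the perturbations}\noindent
Let $\nu=0$ or $-1$. By inequality (\ref{E:coercive}), the Lax-Milgram lemma, and interior estimates, the equation $Qf=y$ has a unique solution with $\lambda^\nu f$ regular whenever $\lambda^{\nu+4}y$ is regular. The case $\nu=0$ shows that $h$ determines $\alpha$. The case $\nu=-1$ shows that for any localized symmetric tensor $z$, the tensors
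\[
 z^\flat=z-\CC^*Q^{-1}\CC Dz,\qquad z^\sharp=z-D\CC^*Q^{-1}\CC z
\]
are localized and satisfy $\CC Dz^\flat=0$ and $\CC z^\sharp=0$. So the constraints remove one function from each of $h$ and $\Pi$. Five degrees of freedom remain, the same number as for gravity coupled to the solid alone.

Let $\mathcal V$ be the space of localized $v$ with $\CC v=0$. Let $\mathcal H$ be the completion, in the norm $\sqrt T$, of the localized $\Pi$ with $\CC D\Pi=0$. By inequality (\ref{E:kinetic}), the elements of $\mathcal H$ are square-integrable. For $v\in\mathcal V$, the Riesz theorem then defines $Jv\in\mathcal H$ by
\[
 2T(Jv,\Pi)=\int v\cdot\Pi\qquad\text{for all }\Pi\in\mathcal H .
\]
Taking $\Pi=z^\flat$ with $z$ compactly supported gives $\int Jv\cdot Dz=\int v\cdot z$, that is, $DJv=v$. Hence $\sqrt{T(Jv)}$ is a norm on $\mathcal V$, and convergence in this norm implies convergence as distributions.

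The form $W$ is closable with respect to this norm. Indeed, suppose that $v_j$ tends to zero in the norm and is a Cauchy sequence for $W$. By inequality (\ref{E:potential}), $v_j$ converges in $\|\cdot\|$, and the limit must be zero. Then $W(v_j,v)=\frac12\int v_j\cdot W'(v)\to0$ for each $v\in\mathcal V$, and so $W(v_j)\to0$.

The closure of $W$ thus defines a nonnegative self-adjoint operator $\mathcal A$ on the completion of $\mathcal V$ \cite{Kato}. The spectral theorem solves $\ddot h=-\mathcal Ah$ for all $t$, with the initial values $h(0)$ and $\dot h(0)=D\Pi(0)$ in $\mathcal V$. With $\Pi=J\dot h$, this solution conserves $E$ and satisfies $\dot h=D\Pi$, the constraints, and
\[
 \frac{d}{dt}\int\Pi\cdot v=-2W(h,v)\qquad\text{for all }v\in\mathcal V .
\]
Define $\alpha$ by equation (\ref{E:lapse}), extended by continuity using (\ref{E:lapsebound}). For compactly supported $z$, take $v=z^\sharp$. Then $\int\Pi\cdot z^\sharp=\int\Pi\cdot z$ and $2W(h,z^\sharp)=2W(h,z)-\int N\alpha\,\CC z$, so we recover equation (\ref{E:evol}). The bound (\ref{E:main}) carries over by continuity. This proves part (iii).

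\section{The fall-off of the source}\noindent
For the wormholes (\ref{E:shape}), the theorem allows $\sigma=a/r^2$. We now show that this exponent is optimal.

\medskip\noindent
\textbf{Proposition.} \emph{For any of the wormholes (\ref{E:shape}), let $\sigma=ar^{-p}$ with $a>0$ and $p>2$, and let the quadratic term in $U$ be arbitrary. Then there are compactly supported radial initial data that satisfy all the constraints and have $E<0$.}

\medskip
The constraints and the formula for $T$ were derived without using the form of $\sigma$. Choose $h=0$, so that equation (\ref{E:ham}) holds and $E=T$, whatever the elastic moduli. Let $K=\mathrm{diag}(k_r,k_t,k_t)$, let $\beta$ be radial, and let both be supported in $x>0$. The radial eigenvalue of $w$ is $w_r=\sigma-4r_{xx}/r<\sigma$. Equation (\ref{E:mom}) becomes
\[
 w_r\beta=4\left[\partial_xk_t+\frac{r_x}{r}(k_t-k_r)\right].
\]
Its general solution, in terms of two functions $u$ and $v$, is
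\[
 k_t=\frac{r_x}{r}u,\qquad \beta=v-u,\qquad
 k_r=u_x+\frac{r}{4r_x}(\sigma u-w_rv).
\]
Substituting in $T=4\pi\int r^2(-4k_rk_t-2k_t^2+\frac12w_r\beta^2)\,dx$ and integrating by parts once, we find
\begin{equation}\label{E:radial}
 T=2\pi\int r^2\left(w_rv^2-\sigma u^2\right)dx\le2\pi\int r^2\sigma\left(v^2-u^2\right)dx .
\end{equation}
The remaining constraint (\ref{E:slice}) reads
\[
 r\frac{du}{dr}+(2-p)u+pv+\frac{r^2}{4r_x^2}(\sigma u-w_rv)=0 .
\]
As $r\to\infty$, both $r^2\sigma$ and $r^2w_r$ tend to zero, so this equation determines $v$ from $u$ at large $r$.

Take a smooth, compactly supported $\zeta\ne0$ with $\int\zeta'^2\le\int\zeta^2$, and set $u=r^{(p-3)/2}\zeta(\ln r-s)$. As $s\to\infty$,
\[
 v=-\frac{r^{(p-3)/2}}{p}\left[\zeta'-\tfrac12(p-1)\zeta+o(1)\right],
\]
and the right side of (\ref{E:radial}) tends to
\[
 2\pi a\int\left[\frac{\zeta'^2}{p^2}+\left(\frac{(p-1)^2}{4p^2}-1\right)\zeta^2\right]<0 .
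\]
This proves the proposition.

\emph{Remark:} Equation (\ref{E:radial}) also shows why $\chi$ is needed. Without it, $\sigma=0$ and the constraint (\ref{E:slice}) is absent. Then $T=32\pi^2\int r^2(\rho+p_r)v^2\,dx$ is negative for every $v\ne0$. This agrees with the known tension between stability and violation of the null energy condition in solids \cite{DGNR06}.

\section{Conclusion}\noindent
The zero-tidal-force wormholes with Gaussian energy density are linearly stable solutions of the action (\ref{E:action}) for all throat radii $r_0\ge\max\{M,5\sqrt\theta\}$, provided that $\sigma=a/r^2$ with $a$ above a threshold independent of their size. Stability holds for all multipoles and both parities. Since the energy is positive definite, there are no ghosts and no growing modes. The proof applies to any admissible static metric, so Morris-Thorne wormholes in general can be stabilized without being reshaped.

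The result has the following limits. It concerns linear perturbations, and we have not computed $A_0$. The material is adapted to the chosen metric. The field $\chi$ realizes the idea that a background, rather than propagating matter, violates the energy conditions, but it has not been derived from the noncommutativity of the coordinates. Like any cuscuton, it selects a preferred foliation, on which the lapse obeys an elliptic equation. Finally, the two constituents extend to infinity, and only their sum has finite mass. For the Gaussian wormholes, the proposition shows that a faster power-law fall-off would cost the positivity of the energy.

\begin{thebibliography}{99}
\bibitem{eW96} E. Witten, Nucl. Phys. B \textbf{460}, 335 (1996).
\bibitem{SW99} N. Seiberg and E. Witten, JHEP \textbf{09}, 032 (1999).
\bibitem{NSS06} P. Nicolini, A. Smailagic, and E. Spallucci, Phys. Lett. B \textbf{632}, 547 (2006).
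\bibitem{GL09} R. Garattini and F.S.N. Lobo, ``Self-sustained traversable wormholes in noncommutative geometry,'' arXiv:0811.0919.
\bibitem{RIKR} F. Rahaman, S. Islam, P.K.F. Kuhfittig, and S. Ray, ``Searching for higher dimensional wormholes with noncommutative geometry,'' arXiv:1209.2917.
\bibitem{MT88} M.S. Morris and K.S. Thorne, Am. J. Phys. \textbf{56}, 395 (1988).
\bibitem{pK13} P.K.F. Kuhfittig, ``Macroscopic wormholes in noncommutative geometry,'' arXiv:1301.0088.
\bibitem{pK14} P.K.F. Kuhfittig, ``Macroscopic traversable wormholes with zero tidal forces inspired by noncommutative geometry,'' arXiv:1412.4267.
\bibitem{pK23} P.K.F. Kuhfittig, ``Supporting traversable wormholes: the case for noncommutative geometry,'' arXiv:2312.08392.
\bibitem{BDS26} D. Batic, D. Dutykh, and M.E. Sukaiti, ``Noncommutative geometry-inspired wormholes supported by quasi-de Sitter and Chaplygin-like equations of state,'' arXiv:2603.26257.
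\bibitem{GGS09} J.A. Gonz\'alez, F.S. Guzm\'an, and O. Sarbach, Class. Quantum Grav. \textbf{26}, 015010 (2009).
\bibitem{BLNS13} K.A. Bronnikov, L.N. Lipatova, I.D. Novikov, and A.A. Shatskiy, ``Example of a stable wormhole in general relativity,'' arXiv:1312.6929.
\bibitem{BI26} K.A. Bronnikov and R. Ibadov, ``Stability of wormholes and black universes supported by trapped ghosts,'' arXiv:2612.20890.
\bibitem{FHPST19} G. Franciolini, L. Hui, R. Penco, L. Santoni, and E. Trincherini, ``Stable wormholes in scalar-tensor theories,'' arXiv:1811.05481.
\bibitem{MV24} S. Mironov and V. Volkova, ``Complete stability for spherically symmetric backgrounds in beyond Horndeski theory,'' arXiv:2404.06297.
\bibitem{NN23} S. Nojiri and G.G.L. Nashed, ``Wormhole solution free of ghosts in Einstein's gravity with two scalar fields,'' arXiv:2309.12379.
\bibitem{NOF24} S. Nojiri, S.D. Odintsov, and V. Folomeev, ``Wormholes inside stars and black holes,'' arXiv:2401.15868.
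\bibitem{aA25} G. Alencar, R. D\'arlla, S. Nojiri, S.D. Odintsov, and D. S\'aez-Chill\'on G\'omez, ``Non-stationary wormholes with the presence of scalar fields and modified gravity,'' arXiv:2508.05536.
\bibitem{aA26} G. Alencar, T.M. Crispim, R. D\'arlla, and R.R. Landim, ``Non-stationary wormholes and matter source reconstruction in general relativity,'' arXiv:2610.14357.
\bibitem{CQ72} B. Carter and H. Quintana, Proc. R. Soc. Lond. A \textbf{331}, 57 (1972).
\bibitem{BS03} R. Beig and B.G. Schmidt, Class. Quantum Grav. \textbf{20}, 889 (2003).
\bibitem{ACG07} N. Afshordi, D.J.H. Chung, and G. Geshnizjani, Phys. Rev. D \textbf{75}, 083513 (2007).
\bibitem{BKRG18} S.S. Boruah, H.J. Kim, M. Rouben, and G. Geshnizjani, ``Cuscuton bounce,'' arXiv:1802.06818.
\bibitem{BE69} M. Berger and D. Ebin, J. Differential Geom. \textbf{3}, 379 (1969).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, Berlin, 1966), Chap. VI.
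\bibitem{DGNR06} S. Dubovsky, T. Gr\'egoire, A. Nicolis, and R. Rattazzi, ``Null energy condition and superluminal propagation,'' arXiv:hep-th/0512260.
\end{thebibliography}

\end{document}
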